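# Equation-of-state-independent comparison of non-disrupting neutron star-black hole and binary black hole mergers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foucart et al. found that one simulated neutron star-black hole merger agreed with its binary black hole counterpart to within numerical error. We calculate the leading tidal differences between such mergers and bound them for every equation of state. We prove in general relativity that, among fluid stars of given compactness whose density does not increase outward, the uniform-density star maximizes every gravitoelectric Love number. We also prove that $0<k_2<\frac34(1-2C)^2(1-\frac54C)$ at every compactness $C$. At leading order in the inverse mass ratio $1/q$, we obtain closed expressions for the differences in periastron advance, remnant mass and remnant spin, exact in the aligned spin $\chi$ of the black hole. All three are positive for $\chi\le0.99$, whatever the equation of state. For a nonspinning black hole of mass $M$ and a star of tidal deformability $\Lambda$, the remnants differ by $\delta M_f/M=1.92\times10^{-4}\Lambda q^{-5}$ and $\delta\chi_f=3.60\times10^{-3}\Lambda q^{-5}$. Finally, we bound the leading-order difference between the inspiral waveforms for an arbitrary detector.

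## I. Introduction

A neutron star that falls into a black hole without being disrupted leaves no disk and no ejecta. Unless an electromagnetic precursor is seen, direct evidence that the event was a neutron star-black hole (NSBH) merger, and not a binary black hole (BBH) merger, must come from the gravitational waves. In this paper we determine how large the leading tidal difference between the two can be when almost nothing is assumed about the matter in the star.

The first direct comparison was made by Foucart et al. [1]. They evolved a nonspinning binary of mass ratio $q=6$ containing a $\Gamma=2$ polytrope of compactness $0.156$. Its periastron advance matched the BBH value to $0.5\%$, its remnant mass to $5\times10^{-4}$ of the total mass, and its remnant spin to $10^{-3}$. These limits were set by numerical error. They leave open the size and sign of the differences, and their dependence on spin and equation of state.

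Later studies confirm that the two kinds of binary are hard to separate observationally [2,3]. Recent simulation campaigns concentrate on systems in or near the disruption regime [4,5]. Remnants are described by numerical fits [5,6], and in the mass fit of Ref. [5] the term linear in the tidal deformability is a combination of $\nu$ and $\nu^2$, with $\nu$ the symmetric mass ratio.

The equation of state enters first through the Love number $k_2$ [7–10]. In Newtonian gravity, Clairaut-Radau theory shows that a homogeneous body has the largest Love number (see [11]). In general relativity, uniform-density stars have been studied numerically and by series expansion [9,12,13]. Gagnon-Bischoff et al. [14] state the expectation that their Love numbers bound those of other barotropic stars, but we know of no proof. An upper limit based on a maximally stiff causal equation of state has been obtained numerically [15]. Positivity of the static response has been derived from a dispersion relation, under assumptions which its authors find to fail at high compactness [16].

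As for the orbit, the tidal periastron advance is known to next-to-next-to-leading post-Newtonian order [17], and the precession of bodies with a prescribed quadrupole has been studied in Kerr spacetime [18]. Steinhoff and Puetzfeld [19] derived the effective potential of a tidally deformed body in Kerr, from which we start. Its circular orbits and fluxes are treated in [20,21].

Here we prove the bound anticipated in [14], for all multipoles and all compactnesses, together with the positivity of $k_2$. The comparison with uniform-density stars is in the tradition of the bounds on compactness and moment of inertia [22,23]. We then sum the tidal periastron advance to all post-Newtonian orders at large mass ratio, and find the leading differences between the remnants, which scale as $\nu^5$.

## II. Analytical setup

We set $G=c=1$. The black hole has mass $M$ and dimensionless spin $\chi\in(-1,1)$ along the orbital angular momentum. Its nonspinning companion has mass $m=M/q$, and is either a black hole or a star of radius $R$ and compactness $C=m/R$. The symbol $\delta$ denotes the NSBH value of a quantity minus its BBH value.

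The unperturbed star is a regular, static, spherical perfect fluid. Its pressure $p\ge0$ is finite and vanishes at $R$. Its energy density $\rho$ is bounded, positive in the interior, non-increasing outward, and absolutely continuous apart from finitely many jumps. This allows phase transitions and self-bound matter, and places no limit on the sound speed.

Let $\mu(r)$ be the enclosed mass and let a dot denote $r\,d/dr$. A static barotropic tide of multipole order $\ell\ge2$ is described by a metric function $H(r)$. With $n=\ell(\ell+1)$, the quantity $y=\dot H/H$ satisfies $y(0)=\ell$ and [8,9,12]

$$
\begin{aligned}
\dot y={}&-y^2-\frac{y\,[1+4\pi r^2(p-\rho)]+4\pi r^2(5\rho+9p)-n}{1-2\mu/r}\\
&+4\left(\frac{\mu+4\pi r^3p}{r-2\mu}\right)^2+\frac{4\pi r^3\dot\rho}{\mu+4\pi r^3p}.
\end{aligned}\tag{1}
$$

The last term also fixes the jump of $y$ at a density discontinuity [9,24]. Outside the star,

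$$
H\propto H_{\rm g}+2k_\ell R^{2\ell+1}H_{\rm d},\tag{2}
$$

where $H_{\rm g}\propto P_\ell^2(r/m-1)$ and $H_{\rm d}\propto Q_\ell^2(r/m-1)$ are normalized to $r^\ell$ and $r^{-\ell-1}$ at infinity. This defines the Love numbers $k_\ell$. The tidal deformability is $\Lambda=\frac23k_2C^{-5}$, and it vanishes for a black hole [10].

In the binary, the star is described by the point-mass action plus the term $\frac14\Lambda m^5\int\mathcal E_{ab}\mathcal E^{ab}d\tau$, where $\mathcal E_{ab}$ is the tidal field [25].

## III. Accuracy

The inequalities of Sec. IV A are exact consequences of Eq. (1), with no expansion in $C$.

For the binary, we keep the term linear in $\Lambda$. We omit gravitomagnetic tides and absorption by the smaller black hole. These enter at the same order in $1/q$ but lack the full $C^{-5}$ enhancement. We also omit higher multipoles and dynamical and nonlinear tides, which carry extra powers of $1/q$ for a given star. Every difference is then $\Lambda$ times a factor independent of the equation of state. A sharp bound on $\Lambda$ is therefore a sharp bound on all of them, at any mass ratio.

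To calculate these factors we expand further. The periastron advance has relative corrections of order $1/q$. The remnant formulas rely on the standard asymptotic description of the transition to plunge [26], and have relative corrections of order $q^{-4/5}$. The waveform bound uses the leading post-Newtonian tidal phase and covers only the inspiral.

We have not bounded these corrections, and for the remnant they may be of order unity at $q=6$. Numbers quoted at that mass ratio are estimates and do not replace the error bars of Ref. [1].

## IV. Results

### A. Tidal distortion

Let $k_\ell^*(C)$ be the Love number of the uniform-density star of compactness $C$. We will show that every star of Sec. II satisfies

$$
k_\ell\le k_\ell^*(C)\qquad(\ell\ge2),\tag{3}
$$

with equality only for uniform density, and that

$$
0<k_2<\tfrac34(1-2C)^2\left(1-\tfrac54C\right).\tag{4}
$$

The idea is to compare the star, at each radius, with the uniform sphere having the same enclosed mass and the same pressure there.

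**Variables.** Define

$$
v=\frac{\mu}{r-2\mu},\qquad g=\frac{\mu+4\pi r^3p}{r-2\mu},\qquad D=\frac{3\mu-4\pi r^3\rho}{\mu+4\pi r^3p},
$$

together with $s=\sqrt{1+2v}$ and $z=y+D$. Since $\rho$ is non-increasing, $0\le D\le3$. Also $D\to0$ at the center, and $D$ vanishes throughout the interior only for uniform density. The equations of stellar structure become

$$
\dot v=(1+2v)(2v-gD),\qquad \dot g=g\,[2-g+2v-(1+g)D],\tag{5}
$$

$$
\dot D=-\frac{4\pi r^3\dot\rho}{\mu+4\pi r^3p}-D\,[3-2v-g-(1-g)D].
$$

The right side of Eq. (1) is $F(y)+gD(5-y)$ plus its $\dot\rho$ term, where

$$
F(y)=-y^2-(1+g-2v)y+n(1+2v)-6v-9g+4g^2 .
$$

On adding $\dot D$, the terms in $\dot\rho$ and in $D^2$ cancel:

$$
\dot z=F(z)+D\,[(2-g)z-2+7g].\tag{6}
$$

Thus $z$ is continuous across density jumps. Just outside the surface, $y$ takes the value $y_+=z(R)-3$.

The star stays in the region

$$
\mathcal R=\{0<v\le g<1+s\}.
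$$

The inequality $v\le g$ is $p\ge0$. For the upper limit, $G=1+s-g$ starts at 2 and obeys

$$
\dot G=(s^2-s-g)G+gD(1+g-s).
$$

The last term is non-negative because $s\le1+v\le1+g$, so $G$ stays positive. In $\mathcal R$ we have $(s^2-1)/2<1+s$. Hence $s<3$, which is Buchdahl's bound, and $v\le g<4$.

**The reference solution.** Set $D=0$, and introduce $t=v/(1+2v)$ and $A=(1+2v/g)/s$. Equation (5) becomes $\dot t=2t$, $\dot A=0$. The region $\mathcal R$ is given by $t>0$, $A>1$ and $As\le3$. Each of its points is therefore joined to the center $t=0$ by a uniform-density solution lying in $\mathcal R$.

Along these curves the linear equation for $H$ has a regular singular point at $t=0$. Its regular solution is $t^{\ell/2}$ times a function analytic in $(t,A)$. Call the corresponding logarithmic derivative $Y(v,g)$. It satisfies

$$
\mathcal LY=F(Y),\qquad \mathcal L=2v(1+2v)\partial_v+g(2-g+2v)\partial_g,\tag{7}
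$$

and near the center

$$
Y=\ell+\frac{(2\ell+2n-6)v-(\ell+9)g}{2\ell+3}+O(t^2).\tag{8}
$$

The remainder contributes $O(t)$ to the partial derivatives $Y_v$ and $Y_g$.

With $S=(1+2v)Y_v+(1+g)Y_g-Y$, we claim that throughout $\mathcal R$

$$
Y>0,\qquad Y>1-g,\qquad Y<\ell s,\qquad Y_g>-3,\qquad S>-5.\tag{9}
$$

All five hold near the center by Eq. (8). In particular, $Y-\ell s\le-15v/(2\ell+3)+O(t^2)$ and $S\to-15/(2\ell+3)$. It suffices to show, for each in turn, that at a first point of equality the derivative along $\mathcal L$ would have the wrong sign.

(i) At $Y=0$, we have $\mathcal LY\ge6-9g+4g^2>0$. So $H$ increases and has no zero, and $Y$ is smooth on $\mathcal R$.

(ii) At $Y=1-g$,

$$
\mathcal L(Y+g)=(n-2)(1+2v)-5g+3g^2\ge4-5g+3g^2>0 .
$$

(iii) The condition $g<1+s$ implies $g^2-2g<2v$. At $Y=\ell s$, therefore,

$$
\begin{aligned}
\mathcal L(Y-\ell s)&=-\ell s(1+g-s)-6v-9g+4g^2\\
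&<-\ell s(1+g-s)+g(g-3).
\end{aligned}
$$

The last expression is non-positive for $g\le3$. For $3<g<4$ we have $2<s<3$, so $\ell s(1+g-s)>4>g(g-3)$, and it is negative.

(iv) Differentiating Eq. (7) gives

$$
\begin{aligned}
\mathcal LY_g&=-(2Y+3-g)Y_g+8g-9-Y,\\
\mathcal LY_v&=-(2Y+3+g+6v)Y_v-2gY_g+2Y+2n-6 .
\end{aligned}
$$

At $Y_g=-3$, the first line equals $5(Y+g)>0$.

(v) The same two equations give

$$
\begin{aligned}
\mathcal LS={}&-(2Y+3+g+2v)S+(g^2+2g+2v)Y_g\\
&+[ns^2-Y^2-Y]-gY-15-6v+8g+4g^2 .
\end{aligned}
$$

The square bracket is positive by (i) and (iii). At $S=-5$, using (iv),

$$
\mathcal LS>(10-g)Y+7g-2v+g^2>0 .
$$

This establishes Eq. (9).

**Comparison.** Along the actual star, let $\Delta=z-Y(v,g)$. Equations (5)–(7) give

$$
\dot\Delta=-\gamma\Delta+D\,(2Y-2+7g+gS),\tag{10}
$$

where $\gamma=z+Y+1+g-2v-(2-g)D$. By Eq. (9), the factor multiplying $D$ in Eq. (10) exceeds $2(Y+g-1)>0$.

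At the center $\Delta\to0$ and $\gamma\to2\ell+1$. The product $\Delta\exp\int\gamma\,d\ln r$ therefore starts from zero and never decreases. Hence $z\ge Y>0$ up to any first zero of $H$.

There is no such zero. The pair $(H,zH)$ obeys a linear system with bounded coefficients, so its members cannot vanish together, and a first zero of $H$ would force $z\to-\infty$. We conclude that $z(R)\ge Y$, with equality only if $D$ vanishes throughout the interior.

Let $y_{\rm g}$ and $y_{\rm d}$ be the logarithmic derivatives of $H_{\rm g}$ and $H_{\rm d}$ at $R$. Matching to Eq. (2) gives

$$
2k_\ell R^{2\ell+1}=\frac{H_{\rm g}(R)}{H_{\rm d}(R)}\,\frac{y_{\rm g}-y_+}{y_+-y_{\rm d}} .\tag{11}
$$

Here $H_{\rm g}$ is positive and increasing. With $\zeta=r/m-1$,

$$
H_{\rm d}\propto\frac{\zeta^{1-\ell}}{\zeta^2-1}\;{}_2F_1\!\left(\tfrac{\ell-1}2,\tfrac\ell2;\ell+\tfrac32;\zeta^{-2}\right).
$$

This is $r^{-\ell-1}$ times a series in $m/r$ with positive coefficients, so $y_{\rm d}<-3$. The right side of Eq. (11) is thus strictly decreasing in $y_+$ for $y_+>-3$. Since $y_+\ge Y-3>-3$, and $Y-3$ is the value for the uniform star, Eq. (3) follows.

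**Positivity.** Take $\ell=2$, and put $j=2v/g$ and $Z=3+2g+j-z$. Equation (5) gives

$$
r\,\frac{dj}{dr}=j(g+2v)-D(2+2v-j).
$$

Combining this with Eqs. (5) and (6), we find

$$
\dot Z=-\tilde\gamma Z+20(g-v)+(1+j-D)(6+10g+j),
$$

with $\tilde\gamma$ bounded. The source is non-negative, because

$$
1+j-D=\frac{4\pi r^3(\rho+p)}{\mu+4\pi r^3p}.
$$

As $Z$ is positive near the center, $Z(R)>0$. For $\ell=2$ we have $H_{\rm g}=r(r-2m)$ and $y_{\rm g}=2+2v$. Since $g=v$ at the surface, $Z(R)=y_{\rm g}-y_+$. Equation (11) then gives $k_2>0$.

**The explicit bound.** Still with $\ell=2$, let $Y_0=2+\frac43v-\frac{11}7g$. Equation (8) shows that $Y>Y_0$ near the center. Using $v\le g$ and $v<4$,

$$
F(Y_0)-\mathcal LY_0=\tfrac23v+\tfrac{75}{49}g^2+\tfrac{20}7gv-\tfrac{40}9v^2\ge v\left(\tfrac23-\tfrac{25}{441}v\right)>0 .
$$

So $Y>Y_0$ throughout $\mathcal R$. At the surface $v=C/(1-2C)$, and we obtain $z>2-5v/21>2-v/4$. Therefore $Z(R)<3+9v/4$.

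Reduction of order gives $H_{\rm d}=5H_{\rm g}\int_r^\infty dr'/[r'(r'-2m)]^3$. The matching condition can then be written as

$$
\frac{(1-2C)^3}{10k_2}=\frac1{Z(R)}-I,\qquad I=\int_0^1\frac{\sigma^4\,d\sigma}{[1+2v(1-\sigma)]^3}.
$$

Integrating the identity

$$
\frac{d}{d\sigma}\frac{\sigma^5}{[1+2v(1-\sigma)]^2}=\frac{\sigma^4(5+10v-6v\sigma)}{[1+2v(1-\sigma)]^3}
$$

over $[0,1]$ shows that $I\le1/(5+4v)$. Consequently

$$
\frac{(1-2C)^3}{10k_2}>\frac{8+7v}{(12+9v)(5+4v)}\ge\frac{8}{5(12+9v)},
$$

which rearranges to the upper bound in Eq. (4). This completes the proof.

For $C\ge0.156$, Eq. (4) gives $\Lambda<2063$. The series for $k_2^*$ in Ref. [13] puts the sharp value at $C=0.156$ near 1910, so the explicit formula loses about $8\%$. The polytrope of Ref. [1] has $\Lambda\simeq525$.

We will also need a bound on $Ck_2$. Multiplied by $C$, the right side of Eq. (4) peaks where $20C^2-17C+2=0$, at $C\simeq0.141$. Hence every star satisfies

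$$
Ck_2<0.045.\tag{12}
$$

The argument also gives the sharp bound when the equation of state is known below some pressure. The values of $m$ and $R$ then fix the envelope by inward integration. At its base $z\ge Y$, with equality for a uniform core, and solutions of Eq. (6) in the common envelope cannot cross. The star with a uniform core therefore maximizes every $k_\ell$.

### B. Periastron advance

We now take $q\gg1$ and set $M=1$. Let $E$ and $L$ be the specific energy and angular momentum of an equatorial orbit, and define

$$
u=1/r,\qquad X=L-\chi E,\qquad \xi=X^2u^2,\qquad N=1-2u+\chi^2u^2 .
$$

To first order, the tidal action replaces $m$ by $m(1-w)$ in the mass-shell condition, where (Eq. (73) of [19])

$$
w=\kappa u^6(1+3\xi+3\xi^2),\qquad \kappa=\tfrac32\Lambda q^{-4}.
$$

The specific radial momentum then obeys

$$
N^2p_r^2=U\equiv(E-\chi Xu^2)^2-N\Gamma^2,\qquad \Gamma^2=1+\xi-2w .\tag{13}
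$$

We compare the binaries at equal orbital frequency $\Omega$. It is convenient to use the invariant quantities

$$
\omega=\frac{\Omega}{1-\chi\Omega},\qquad x=\omega^{2/3},\qquad \alpha=\chi\sqrt x,\qquad d=1-3x+2\alpha x .
$$

The relation $dE=\Omega\,dL$ becomes $dE=\omega\,dX$. Circular orbits of given $\omega$ are the stationary points, in $u$ and $P=Xu$, of

$$
\mathcal G=E-\omega X=\sqrt N\,\Gamma-bP,\qquad b=\omega/u-\chi u .\tag{14}
$$

Write $c=u-\chi^2u^2$ and $w_\xi=\partial w/\partial\xi$. To first order in $\kappa$, the two stationarity conditions are

$$
\frac{N\xi}{\Gamma^2}=b^2(1+4w_\xi),\qquad \frac{\omega^2}{u^3}=1+\eta,\tag{15}
$$

$$
\eta=6\kappa x^5\left[(1+3\xi+3\xi^2)d-(1+2\xi)c\right].
$$

At zeroth order they give

$$
u=x,\qquad \xi=x(1-\alpha)^2/d,\qquad N=(1+\xi)d,\qquad b^2=\xi d .\tag{16}
$$

These values may be used in any term proportional to $\kappa$.

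The periastron advances by $2\pi(K-1)$ per radial period, where $K=-\partial J_r/\partial L$ at fixed $E$. Near a circular orbit the radial action is $J_r=U_{\max}/(N\sqrt{-2U_{rr}})$, and $-U_X=\omega U_E=2\omega\sqrt N\,\Gamma$.

Let $\theta=u\partial_u$ at fixed $E$ and $X$. Since $\theta U=0$ on the circular orbit,

$$
\theta^2U=(\theta^2-2\theta)U=-2u(1-3\xi)+2(\theta^2-2\theta)(Nw).
$$

It follows that

$$
K^{-2}=\frac{u^3}{\omega^2}\frac{N}{\Gamma^2}\left[1-3\xi-\frac{(\theta^2-2\theta)(Nw)}u\right].\tag{17}
$$

To expand this at fixed $\omega$, we use

$$
\begin{aligned}
(\theta^2-2\theta)(Nw)&=2uw+24\kappa u^6\left[N(1+6\xi+10\xi^2)-c(1+4\xi+5\xi^2)\right],\\
N(1-3\xi)/\Gamma^2&=N-4b^2+2wd-16w_\xi b^2 .
\end{aligned}
$$

The shift $u=x(1-\eta/3)$ changes $N-4b^2$ by $-2c\eta$. At zeroth order, $4xb^2=(c+\xi d)^2$. Hence

$$
\begin{aligned}
\delta(K^{-2})={}&-\eta\,[(1-3\xi)d+2c]-12\kappa x^5(1+2\xi)(c+\xi d)^2\\
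&-24\kappa x^5d\left[N(1+6\xi+10\xi^2)-c(1+4\xi+5\xi^2)\right]\\
={}&-6\kappa x^5d\left[(5+28\xi+60\xi^2+35\xi^3)d-(3+5\xi)c\right].
\end{aligned}
$$

The BBH value is $K^{-2}=(1-3\xi)d$. Substituting $c=\xi d+2x\alpha(1-\alpha)$, we obtain

$$
\frac{\delta K}{K}=\frac{9\Lambda x^5}{2q^4}\,\frac{5d(1+\xi)(1+4\xi+7\xi^2)-2x\alpha(1-\alpha)(3+5\xi)}{1-3\xi},\tag{18}
$$

with $\xi$ given by Eq. (16). For a nonspinning black hole,

$$
\frac{\delta K}{K}=\frac{45\Lambda x^5}{2q^4}\,\frac{(1-2x)(1-2x+4x^2)}{(1-3x)(1-6x)} .\tag{19}
$$

As $x\to0$ this reduces to the classical apsidal motion $15k_2q(R/r)^5$. The pole reflects the tidal shift of the innermost stable circular orbit (ISCO). Close to it, the regular expression for $\delta(K^{-2})$ should be used.

Stable orbits have $\xi<1/3$, and for them

$$
3(1+\xi)(1+4\xi+7\xi^2)-8\xi(3+5\xi)=(1-3\xi)(3-7\xi^2)>0 .
$$

The numerator of the last fraction in Eq. (18) therefore exceeds $\frac23x(1-\alpha)(3+5\xi)(20-23\alpha)$. For positive spin, $\alpha$ is largest at the ISCO, where it reaches $20/23$ only for $\chi\simeq0.996$ [see Eq. (20)]. Since $\Lambda>0$, the NSBH binary precesses faster on every stable circular orbit when $\chi\le0.99$.

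### C. Merger dynamics and final remnant

We compare quasicircular binaries whose larger black holes have the same mass and spin when the companion reaches the ISCO. Earlier horizon absorption is thus included in $M$ and $\chi$.

During the transition to plunge, $E$ and $L$ change by $O(q^{-4/5})$. The coefficients depend smoothly on the effective potential and on the flux at the ISCO [26]. The plunge changes $E$ and $L$ by a further $O(1/q)$. The tidal parts of these losses are smaller than the $O(\kappa)$ shifts of the ISCO values by the same factors. At leading order, therefore,

$$
\frac{\delta M_f}{M}=\frac{\delta E}{q},\qquad \delta\chi_f=\frac{\delta L-2\chi\,\delta E}{q}=\frac{\delta X-\chi\,\delta E}{q},
$$

with the shifts evaluated at the ISCO.

The unperturbed ISCO has $\xi=1/3$, or $d=3x(1-\alpha)^2$. Its radius $\hat r=1/x$ and the black hole spin are parametrized by

$$
\hat r=6-8\alpha+3\alpha^2,\qquad \chi=\alpha\sqrt{\hat r},\qquad -\tfrac13<\alpha<1.\tag{20}
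$$

Both $E(\omega)$ and $X(\omega)$ are stationary there, so the shift of the ISCO frequency does not affect them at first order.

Because $\mathcal G$ is stationary in $u$ and $P$, its perturbation at fixed $\omega$ is $\delta\mathcal G=-w\sqrt d$. Moreover, $X=-d\mathcal G/d\omega$ and $E=\mathcal G+\omega X$. At the ISCO, stationarity of $X$ gives $d\xi/d\ln x=2\xi$, so that

$$
\frac{d\ln w}{d\ln x}=\frac{6(1+4\xi+5\xi^2)}{1+3\xi+3\xi^2}=\frac{52}7,\qquad \frac{d\ln\sqrt d}{d\ln x}=-\frac1{2(1-\alpha)} .
$$

With $w=\frac73\kappa x^6$, these relations yield

$$
\delta X=\tfrac{\sqrt3}9\kappa x^5(97-104\alpha),\qquad \delta E=\tfrac{\sqrt3}9\kappa x^{13/2}(76-83\alpha).
$$

The combination needed for the spin factorizes:

$$
\hat r(97-104\alpha)-\alpha(76-83\alpha)=6(1-\alpha)^2(97-52\alpha).
$$

We arrive at

$$
\frac{\delta M_f}{M}=\frac{76-83\alpha}{2\sqrt3\,\hat r^{13/2}}\,\frac{\Lambda}{q^5},\qquad
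\delta\chi_f=\frac{\sqrt3\,(1-\alpha)^2(97-52\alpha)}{\hat r^{6}}\,\frac{\Lambda}{q^5}.\tag{21}
$$

Since $\Lambda>0$, the NSBH remnant always has the larger signed spin at this order. It is also the heavier one for $\alpha<76/83$, which includes all $\chi\le0.998$. By Eq. (3), both differences are largest in magnitude, at given $m$ and $R$, for uniform density.

Table I evaluates these results for the binary of Ref. [1]. The estimated mass difference is about forty times smaller than the limit found there. The spin difference is only about four times smaller, which makes it the most promising of the three quantities to resolve numerically.

| Quantity | Limit in Ref. [1] | $\Lambda=525$ | Any star with $C\ge0.156$ |
|---|---|---|---|
| $\delta K/K$ at $(M+m)\Omega=0.036$ | $5\times10^{-3}$ | $+2\times10^{-4}$ | $0$ to $8\times10^{-4}$ |
| $\delta M_f/M$ | $5\times10^{-4}$ | $+1.3\times10^{-5}$ | $0$ to $5.1\times10^{-5}$ |
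| $\delta\chi_f$ | $10^{-3}$ | $+2.4\times10^{-4}$ | $0$ to $9.6\times10^{-4}$ |

*Table I. Differences for $q=6$ and $\chi=0$. The last two columns are leading-order values, subject to the caveats of Sec. III.*

The compactness can be eliminated altogether. Let $\epsilon=MR^3/(m\,r_{\rm ISCO}^3)$ measure the tidal force on the star relative to its self-gravity. Mass shedding begins at $\epsilon$ of order $0.1$ [27], so the absence of disruption limits the tidal energy, as noted in [19]. Since $\kappa x^6=Ck_2\epsilon^2$, Eq. (21) becomes

$$
\frac{\delta M_f}{m}=\frac{76-83\alpha}{3\sqrt{3\hat r}}\,Ck_2\epsilon^2,\qquad q\,\delta\chi_f=\frac2{\sqrt3}(1-\alpha)^2(97-52\alpha)\,Ck_2\epsilon^2 .
$$

Both coefficients decrease with $\alpha$. They are largest in magnitude at $\alpha=-1/3$, where they are below $6.66$ and $235$. Equation (12) then gives, at leading order,

$$
|\delta M_f|<0.30\,m\,\epsilon^2,\qquad 0<\delta\chi_f<11\,\epsilon^2/q,\tag{22}
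$$

for every equation of state, compactness and aligned spin.

### D. Gravitational waveforms

Let $\|\delta h\|$ be the noise-weighted distance between the two signals, minimized over time and phase shifts. Distinguishing them requires $\|\delta h\|\gtrsim1$ [28]. In the restricted post-Newtonian approximation their Fourier amplitudes coincide, and their phases differ at leading tidal order by [7]

$$
\delta\Psi=-\frac9{16}\,\frac{(12q+1)\Lambda}{q(1+q)^3}\,[\pi(M+m)f]^{5/3}.
$$

Consider the inspiral band $f\le f_*$, with $\pi(M+m)f_*=6^{-3/2}$, and put $\sigma=f/f_*$. On $[0,1]$, the function $\sigma-\sigma^{5/3}$ lies between $0$ and $\frac25(\frac35)^{3/2}$. A time and phase shift therefore reduces the phase difference to at most $\frac15(\frac35)^{3/2}|\delta\Psi(f_*)|$ across the whole band. Using $|e^{i\phi}-1|\le|\phi|$, we find for any noise spectrum

$$
\frac{\|\delta h\|}{\|h\|}<5.93\times10^{-4}\,\frac{(12q+1)\Lambda}{q(1+q)^3},\qquad \Lambda<\frac{(1-2C)^2(1-\frac54C)}{2C^5},\tag{23}
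$$

where $\|h\|$ is the signal-to-noise ratio in the band. Allowing the BBH masses and spins to vary can only reduce the distance.

In this approximation, no detector can identify the star of Ref. [1] from this band at a signal-to-noise ratio below 90. For an arbitrary star with $C\ge0.156$, the threshold is at least 23 for $q=6$ and at least 89 for $q=10$.

Equation (3) also shows how far the detectability estimate of Ref. [1] depends on its polytrope. That work found $\|\delta h\|>1$ in Advanced LIGO out to about 100 Mpc, for optimal orientation and ignoring parameter degeneracies. Scaling this linearly with $\Lambda$, the most deformable star of the same mass and radius would extend the range to about 360 Mpc.

## V. Conclusions

We have proved that the uniform-density star has the largest gravitoelectric Love numbers among relativistic fluid stars of the same compactness with non-increasing density, and that $k_2$ is always positive. At first order in the tidal deformability, a comparison of NSBH and BBH mergers made for one star therefore extends to every equation of state, with an optimal conversion factor.

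At large mass ratio, Eqs. (18) and (21) give the size, sign and spin dependence of the differences that Ref. [1] could only limit for a single configuration. The scaling $\Lambda q^{-5}$ and its coefficients also provide a limit that remnant fits can be built to reproduce.

What remains undetermined is the tidal correction to the radiation emitted after the ISCO. It is subleading at large $q$, but it is needed to turn the remnant estimates of Table I into precise predictions at $q=6$.
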